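# K-stability for models implies existence of cscK metrics: a short proof by fibrewise envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesquita-Piccione and Witt Nyström proved that a Kähler class which is uniformly K-stable for models contains a unique cscK metric. We give a short proof that uses no non-Archimedean pluripotential theory, no restricted volumes and no differentiability of the volume. By the maximum principle on annuli, the invariants of a big test configuration are computed by ordinary plurisubharmonic envelopes on the fibres. One chain of inequalities on a single fibre then turns a destabilizing ray into a destabilizing model.

## 1. Introduction

### The theorem

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Put $\alpha=\{\omega\}$, $V=\alpha^n$ and $\bar S=-nV^{-1}K_X\cdot\alpha^{n-1}$.

As in [MW], a *model* is a compact Kähler manifold $\mathcal X$ with a $\mathbb C^*$-equivariant modification $\pi:\mathcal X\to X\times\mathbb P^1$ that is an isomorphism away from the fibre $\mathcal X_0=\sum b_iY_i$ over $0$. A *vertical divisor* is a real combination $D=\sum d_iY_i$ of the components $Y_i$. We write $A$ for the pull-back of $\alpha$, omit other pull-backs from the notation, and consider the vertical divisor
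$$K=K_{\mathcal X/X\times\mathbb P^1}+\mathcal X_0^{\rm red}-\mathcal X_0 .$$

If $L=A+D$ is big, $\langle L^k\rangle$ is the class of the non-pluripolar product $\langle T^k\rangle$, where $T\in L$ is a positive current with minimal singularities [BEGZ]. The invariants of [MW] are
$$M^{\rm NA}(L)=(K+K_X)\cdot\langle L^n\rangle+\frac{\bar S}{n+1}\langle L^{n+1}\rangle,\qquad 
J^{\rm NA}(L)=\langle L\rangle\cdot A^n-\frac{\langle L^{n+1}\rangle}{n+1}.$$
The pair $(X,\alpha)$ is *uniformly K-stable for models* if there is $\delta>0$ such that $M^{\rm NA}(L)\ge\delta J^{\rm NA}(L)$ for all such $(\mathcal X,L)$.

If $D\ge\mathcal X_0$, then $A+D$ is big, because $A+\mathcal X_0$ is the pull-back of a Kähler class on $X\times \mathbb P^1$. The following statement therefore contains the main theorem [MW, Theorem A]. Here $M$ is the Mabuchi functional and $J$ is Aubin's functional on the space $\mathcal H$ of Kähler potentials.

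**Theorem 1.** *Let $\delta>0$. Suppose that $M^{\rm NA}(A+D)\ge\delta J^{\rm NA}(A+D)$ for every model and every vertical $\mathbb Q$-divisor $D\ge\mathcal X_0$. Then $M-\sigma J$ is bounded below on $\mathcal H$ for every $\sigma\in(0,\delta)$, and $\alpha$ contains a unique cscK metric.*

### Previous results

Chi Li [Li1, Li2] proved that uniform K-stability for models implies existence for polarized manifolds. In the Kähler case, Mesquita-Piccione [MP] built a non-Archimedean pluripotential theory and proved existence under uniform $\widehat K$-stability. Then [MW] showed that the two stability notions agree. That proof establishes:

- continuity of non-Archimedean envelopes;
- their orthogonality, using the differentiability of the volume in divisorial directions [WN, Vu];
- a non-Archimedean Calabi–Yau theorem;
- continuity of its solutions for measures on dual complexes, and from this an approximation theorem for the entropy.

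For polarized manifolds, Boucksom–Jonsson [BJ] and Darvas–Zhang [DZ] proved the converse. The paper [DZ] also gives a second route to Li's theorem, through quantized Mabuchi functionals, and a different criterion ($K^\beta$-stability) for all Kähler classes. Tosatti [To] has since proved differentiability of the volume in all directions. Trusiani [Tr] proved that ordinary uniform K-stability implies stability for models, and he deduces existence by quoting [MW, Theorem A].

### What is new

The contribution of this paper is the proof. It uses neither [MP] nor any of the four steps above. It also needs no maximal geodesic rays, Fujita approximation or quantized functionals. Its main ingredient is the following slope formula, which to my knowledge is new.

Let $g_{D,t}$ be the restriction of a Green function of $D$ to the fibre $|\tau|^2=e^{-t}$, and let $P$ be the $\omega$-psh envelope on $X$. Write $M=H+R$ for the splitting into entropy and energy. Precise definitions are in §2 and §4.

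**Theorem 2.** *Let $D\ge\mathcal X_0$ be a vertical divisor on a model, $L=A+D$, and $\psi_t=P(g_{D,t})$. Then*
$$\lim_{t\to\infty}\frac{J(\psi_t)}t=\frac{J^{\rm NA}(L)}V,\qquad 
\lim_{t\to\infty}\frac1t\Big(\int_X g_{K,t}\,\mathrm{MA}(\psi_t)+R(\psi_t)\Big)=\frac{M^{\rm NA}(L)}V .$$

The path $\psi_t$ need not be a subgeodesic. Its advantage is that $\mathrm{MA}(\psi_t)$ lives on the contact set. This classical fact replaces non-Archimedean orthogonality.

Like the earlier proofs, ours uses the Chen–Cheng theorem to pass from coercivity to existence. We do not reprove the non-Archimedean Calabi–Yau theorem or the valuative criterion of [MW], since neither is needed.

Several ideas are borrowed. Approximating a ray by multiplier ideals comes from Berman–Boucksom–Jonsson [BBJ], and controlling the error by the entropy comes from Li [Li1]. The link between entropy and $K$ is in [BHJ]. Perturbing by a small multiple of $K$ gives the "log discrepancy models" of [DZ]. Lemma 3 is a simple variant of the estimates in [BBEGZ], and it has a non-Archimedean counterpart in [Pa].

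## 2. Standard facts

We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\omega_u=\omega+dd^cu$, $\mathrm{MA}(u)=V^{-1}\omega_u^n$ and $\mu_0=\mathrm{MA}(0)$. The coordinate on $\mathbb P^1$ is $\tau$, and $t=-\log|\tau|^2$. A *psh path* $(u_t)$ is an $S^1$-invariant $\omega$-psh function $U(x,\tau)=u_t(x)$ on the product of $X$ with an annulus.

**Energies** [BBGZ, Da]. Let $\chi$ be a smooth closed real $(1,1)$-form. The functionals $E$ and $E^\chi$ on the finite energy class $\mathcal E^1$ vanish at $0$ and satisfy
$$E(v)-E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_X(v-u)\,\omega_v^j\wedge\omega_u^{n-j},$$
$$E^\chi(v)-E^\chi(u)=\frac1V\sum_{j=0}^{n-1}\int_X(v-u)\,\chi\wedge\omega_v^j\wedge\omega_u^{n-1-j}.$$
They are continuous along decreasing sequences, and
$$\int_X(v-u)\,\mathrm{MA}(v)\le E(v)-E(u)\le\int_X(v-u)\,\mathrm{MA}(u).\tag{1}$$
We have $J(u)=\int u\,d\mu_0-E(u)$, and $\sup u-\int u\,d\mu_0$ is uniformly bounded.

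The Mabuchi functional is $M=H+R$. Here $H(u)\in[0,\infty]$ is the entropy of $\mathrm{MA}(u)$ relative to $\mu_0$, and $R=\bar SE-E^{\mathrm{Ric}\,\omega}$. Both $J$ and $R$ are unchanged by adding constants. For measurable $f$ bounded below, Jensen's inequality gives
$$\int_X f\,\mathrm{MA}(u)\le H(u)+\log\int_Xe^f\,d\mu_0.\tag{2}$$

**Envelopes** [BT, GZ]. For continuous $f$, the largest $\omega$-psh function $P(f)\le f$ is bounded, and
$$\mathrm{MA}(P(f))\ \text{ is concentrated on }\ \{P(f)=f\}.\tag{3}$$

**Geodesics** [Da]. Let $v$ be bounded and $\omega$-psh. The geodesic $(v_t)_{0\le t\le S}$ from $0$ to $v$ is the largest psh path with boundary values at most $0$ and $v$. It attains these values uniformly, and
$$E(v_t)=\tfrac tS E(v),\qquad \sup v_t=\tfrac tS\sup v.\tag{4}$$
For the second identity, put $c=\sup v$. Maximality and convexity in $t$ give $v-c+ct/S\le v_t\le ct/S$.

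**Singularities** [De1, De2]. Let $U$ be quasi-psh on a complex manifold, and let $\mathcal I(U)$ be the sheaf of holomorphic germs $h$ with $|h|^2e^{-U}$ locally integrable. This ideal is coherent (Nadel). It is trivial wherever the Lelong number of $U$ vanishes (Skoda). By Demailly's application of the Ohsawa–Takegoshi theorem, local generators $h_j$ satisfy
$$U\le\log\sum|h_j|^2+O(1).\tag{5}$$

We use Siu's theorem in the following form. Let $T$ be a closed positive $(1,1)$-current and $Y_i$ finitely many prime divisors. Suppose that near one smooth point of each $Y_i$, where $Y_i=\{z=0\}$, a potential of $T$ is at most $c_i\log|z|^2+O(1)$. Then $T\ge\sum c_i[Y_i]$.

**Coercivity.** *If $M-\sigma J$ is bounded below on $\mathcal H$ for some $\sigma>0$, then $\alpha$ contains a unique cscK metric.*

Existence is the theorem of Chen–Cheng [CC]. Uniqueness modulo $\mathrm{Aut}^0(X)$ is due to Berman–Berndtsson [BB]. We recall why $\mathrm{Aut}^0(X)$ fixes the metric.

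By the Matsushima–Lichnerowicz theorem (see [LS]), each real holomorphic vector field is the sum of a Killing field and a holomorphic gradient $\nabla f$. The flow $\gamma_s$ of $\nabla f$ gives cscK potentials $u_s$, $s\in\mathbb R$, with $\dot u_s=c\,f\circ\gamma_s$ for a constant $c>0$. Then $M(u_s)$ is constant, $E(u_s)$ is affine, and $\ddot u_s=c|\nabla f|^2\circ\gamma_s$. If $\nabla f\ne0$, then $J(u_s)$ is strictly convex on $\mathbb R$, hence unbounded above. This contradicts coercivity.

## 3. Two lemmas on $X$

**Lemma 3.** *Let $u\in\mathcal E^1$, and let $v,w\ge u$ be bounded $\omega$-psh functions. Put $a=E(v)-E(u)$ and $b=E(w)-E(u)$. If $-\omega_w\le\chi\le\omega_w$, then*
$$|E^\chi(v)-E^\chi(u)|\le n(n+1)\big(a+\sqrt{ab}\big).$$

*Proof.* Replacing $u$ by $\max(u,-j)$ and letting $j\to\infty$, we may assume that $u$ is bounded. Put $h=v-u\ge0$ and $k=w-u\ge0$.

Let $\Theta$ be a product of $n-1$ factors chosen from $\omega_u,\omega_v,\omega_w$. Integration by parts gives $\int h\,(\omega_v-\omega_u)\wedge\Theta\le0$. We may therefore bound $\pm\chi$ by $\omega_w$ and then replace each factor $\omega_v$ by $\omega_u$:
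$$|E^\chi(v)-E^\chi(u)|\le\frac nV\int h\,\omega_w\wedge\omega_u^{n-1}=n\Big(\int h\,\mathrm{MA}(u)-Q(h,k)\Big).$$
Here $Q(h,k)=V^{-1}\int dh\wedge d^ck\wedge\omega_u^{n-1}$ is symmetric and positive semidefinite. Since $h\geq 0$,
$$Q(h,h)=\frac1V\int h\,(\omega_u-\omega_v)\wedge\omega_u^{n-1}\le\int h\,\mathrm{MA}(u)\le(n+1)a .$$
In the same way $Q(k,k)\le(n+1)b$. The Cauchy–Schwarz inequality finishes the proof. ∎

Take $w=0$ and let $\chi$ be a small multiple of $\mathrm{Ric}\,\omega$. For $u\le0$ and bounded $v\ge u$ we obtain
$$|R(v)-R(u)|\le C\big(a+\sqrt{a\,|E(u)|}\big),\qquad a=E(v)-E(u),\tag{6}$$
with $C=C(X,\omega)$. The case $v=0$ gives $|R(u)|\le 2C|E(u)|$.

The next lemma is the usual construction of a destabilizing ray [DH, BBJ]. It uses the following facts about the Darvas metric $d_1$ on $\mathcal E^1$.

- $M$ is lower semicontinuous and convex along geodesics [BB, BDL].
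- $E$ and $\sup$ are continuous, and limits of psh geodesics are psh geodesics [BDL, Da].
- The sets $\{\sup u=0,\ H(u)\le C\}$ are compact [BBEGZ].

**Lemma 4.** *Let $\sigma>0$, and suppose that $M-\sigma J$ is unbounded below on $\mathcal H$. Then there is a psh path $(u_t)_{t>0}$ in $\mathcal E^1$ with*
$$\sup u_t=0,\qquad E(u_t)=-t,\qquad M(u_t)\le\sigma t,\qquad H(u_t)\le Ct,$$
*where $C=C(X,\omega,\sigma)$.*

*Proof.* Choose $v_j\in\mathcal H$ with $\sup v_j=0$ and $M(v_j)\le\sigma J(v_j)-j$. Put $S_j=-E(v_j)\ge J(v_j)$. Since $M(v_j)\ge R(v_j)\ge-CS_j$, we have $S_j\to\infty$.

Parametrize the geodesic from $0$ to $v_j$ by $[0,S_j]$, so that it has unit $d_1$-speed. It has the four stated properties, by (4), the convexity of $M$ and (6). By compactness and Ascoli's theorem, a subsequence converges locally uniformly to a geodesic ray. The four properties pass to the limit. ∎

## 4. The slope formula

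### Green functions

Fix a model $\mathcal X$, and write $\mathcal X^*=\mathcal X\setminus\mathcal X_0=X\times(\mathbb P^1\setminus\{0\})$. Let $s_i$ be the canonical section of $\mathcal O(Y_i)$. Choose smooth Hermitian metrics such that the functions $|s_i|$ are $S^1$-invariant. For $D=\sum d_iY_i$ set
$$g_D=-\sum d_i\log|s_i|^2,\qquad\text{so that}\qquad dd^cg_D=\theta_D-[D]$$
with $\theta_D$ a smooth form in the class of $D$.

By modifying one metric and then rescaling all of them, we arrange that $g_{\mathcal X_0}=\log(1+e^t)+\text{const}$ and $|s_i|\le1$. Then $g_D\ge0$ whenever $D\ge0$. The restriction $g_{D,t}$ to a fibre is a smooth function on $X$, and $\sup_X|g_{D,t}|=O(t)$ for $t\ge1$.

**Lemma 5.**

(a) *$K\ge0$.*

(b) *If $dV$ is a smooth volume form on $\mathcal X$, then on $\{t\ge1\}$, up to factors bounded above and below,*
$$e^{g_K}\,\omega^n\wedge\frac{i\,d\tau\wedge d\bar\tau}{|\tau|^2}\ \asymp\ \frac{dV}{\prod_i|s_i|^2}.$$

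(c) *There is a Kähler form $\eta$ on $\mathcal X$ whose restriction to the fibre $\tau=e^{-t/2}$, $t\ge1$, is $\omega+dd^cw_t$ with $\sup_X|w_t|=O(t)$.*

*Proof.* Let $x_1,\dots,x_n$ be local coordinates on $X$. Near $\mathcal X_0$, the pull-back of $dx_1\wedge\dots\wedge dx_n\wedge d\tau/\tau$ has divisor
$$K_{\mathcal X/X\times\mathbb P^1}-\mathcal X_0=K-\mathcal X_0^{\rm red}.$$
This gives (b). It also gives (a), because $d\tau/\tau$ has only simple poles.

For (c), take any Kähler form $\eta_0$ on $\mathcal X$. The current $\eta_0-\pi^*\pi_*\eta_0$ is closed, of order zero and supported on $\mathcal X_0$, so it is a vertical divisor. By the Künneth formula, $\{\eta_0\}=\beta+G$ with $\beta\in H^{1,1}(X,\mathbb R)$ and $G$ vertical. For small $c>0$ the class $A+cG=c\{\eta_0\}+(\alpha-c\beta)$ is Kähler. It contains a Kähler form $\eta=\omega+\theta_{cG}+dd^cq$ with $q$ smooth on $\mathcal X$. Let $w_t$ be the restriction of $g_{cG}+q$ to the fibre. ∎

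### Proof of Theorem 2

Write
$$N_t(u)=\int_Xg_{K,t}\,\mathrm{MA}(u)+R(u).$$
Let $\theta=\omega+\theta_D$, and let $\varphi$ be the largest nonpositive $\theta$-psh function on $\mathcal X$. It is $S^1$-invariant and has minimal singularities. Since $D\ge0$, the function $-g_D$ is nonpositive and $\theta$-psh, so $-g_D\le\varphi\le0$.

Hence $\Phi=\varphi+g_D$ is a locally bounded $\omega$-psh function on $\mathcal X^*$ with $0\le\Phi\le g_D$. Its restrictions $\phi_t$ to the fibres satisfy
$$0\le\phi_t\le\psi_t\le g_{D,t}.$$
We first prove the two formulas for $\phi_t$, and then compare $\phi_t$ with $\psi_t$.

**Step 1: the formulas hold for $\phi_t$.** Put $\Omega=\omega+dd^c\Phi$ on $\mathcal X^*$ and $\rho=\mathrm{Ric}\,\omega$. By definition, $\langle L^k\rangle$ is the class of the extension by zero of the Bedford–Taylor product $\Omega^k$, which has finite mass. Consider the following $(n,n)$-currents $Z$ on $\mathcal X^*$.

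| $Z$ | fibre integral $I(t)$ | $dd^cZ$ | $\int_{\mathcal X^*}dd^cZ$ |
|---|---|---|---|
| $\Phi\,\omega^n$ | $V\int\phi_t\,d\mu_0$ | $\Omega\wedge\omega^n$ | $\langle L\rangle\cdot A^n$ |
| $\Phi\sum_{j=0}^n\Omega^j\wedge\omega^{n-j}$ | $(n+1)V\,E(\phi_t)$ | $\Omega^{n+1}$ | $\langle L^{n+1}\rangle$ |
| $\Phi\,\rho\wedge\sum_{j=0}^{n-1}\Omega^j\wedge\omega^{n-1-j}$ | $V\,E^\rho(\phi_t)$ | $\rho\wedge\Omega^n$ | $-K_X\cdot\langle L^n\rangle$ |
| $g_K\,\Omega^n$ | $V\int g_{K,t}\,\mathrm{MA}(\phi_t)$ | $\theta_K\wedge\Omega^n$ | $K\cdot\langle L^n\rangle$ |

The third column follows by telescoping, since $\omega^{n+1}=\rho\wedge\omega^n=0$.

In each row, the push-forward of $Z$ to the plane with coordinate $\zeta=1/\tau$ is the radial function $I(\log|\zeta|^2)$. For smooth $\Phi$ this is Fubini's theorem. The general case follows by a partition of unity, local regularization and Bedford–Taylor convergence. The function $I$ is continuous: $\phi_t$ is locally bounded and convex in $t$, so $t\mapsto\phi_t$ is locally Lipschitz in the supremum norm.

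Thus $dd^cI=\nu$, where the finite signed measure $\nu$ is the push-forward of $dd^cZ$. Jensen's formula gives
$$I(t)-I(0)=\int_0^t\nu\{|\zeta|^2<e^s\}\,ds .$$
So $I(t)/t$ converges to the entry in the last column. Taking linear combinations,
$$J(\phi_t)/t\to J^{\rm NA}(L)/V,\qquad N_t(\phi_t)/t\to M^{\rm NA}(L)/V.\tag{7}$$

**Step 2: $E(\psi_t)-E(\phi_t)=o(t)$ and $\sup\psi_t-\sup\phi_t=o(t)$.** Let $\Lambda$ denote either $E$ or $\sup_X$. It is increasing, continuous along decreasing sequences, and satisfies $\Lambda(u+c)=\Lambda(u)+c$. Put
$$\ell=\limsup_{t\to\infty}\Lambda(\psi_t)/t .$$
Since $\phi_t\le\psi_t$, it suffices to prove that $\Lambda(\phi_t)\ge\ell t-O(1)$.

Choose $C_0>0$ with $\psi_S\le C_0S$ for all $S\ge1$. Let $\Psi^S$ be the geodesic from $0$ to $\psi_S$, viewed as a function on $\{0\le t\le S\}\subset\mathcal X^*$. By maximality and (4),
$$0\le\Psi^S\le C_0t,\qquad \Lambda(\Psi^S_t)=t\,\Lambda(\psi_S)/S .$$
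On $\{0<t<\infty\}$ consider the decreasing limit
$$W=\lim_{j\to\infty}\Big(\sup_{S\ge j}\Psi^S\Big)^*,$$
where $*$ denotes upper semicontinuous regularization. It is a psh path with $0\le W\le C_0t$ and $\Lambda(W_t)\ge\ell t$. It remains to show that $W\le\Phi+O(1)$.

Fix $i$ and a point of $Y_i$ at which $\mathcal X_0^{\rm red}$ is smooth. Choose a small closed coordinate polydisc $B=\{|z|\le r,\ |y|\le r\}$ around it, with $\tau=z^{b_i}$. Let $p$ be a smooth potential of $\omega$ on $B$, and put $h=p+d_i\log|z|^2$. Then $dd^ch=\omega$ where $z\ne0$, and $h+g_D$ is bounded on $B$.

For fixed $y$ and large $S$, the function $z\mapsto(\Psi^S+h)(z,y)$ is subharmonic on the annulus
$$e^{-S/(2b_i)}<|z|<r .$$
On the inner circle, $\Psi^S=\psi_S\le g_D$. On the outer circle, $\Psi^S\le C_0t$, and there $t$ is a constant independent of $S$. So $\Psi^S+h$ is bounded above on both circles, uniformly in $S$ and $y$. By the maximum principle the same bound holds on the annulus. Letting $S\to\infty$ gives
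$$W\le g_D+O(1)\quad\text{in the interior of }B.\tag{8}$$

The nonpositive function $W'=W-C_0t$ extends across $\mathcal X_0$ as an $\omega$-psh function. By (8), $W'\le(C_0b_i-d_i)\log|z|^2+O(1)$ near the chosen point of each $Y_i$. Siu's theorem now gives
$$\theta+dd^c(W-g_D)=\omega+dd^cW'-C_0[\mathcal X_0]+[D]\ge0 .$$
So $W-g_D$ extends to a $\theta$-psh function on $\{|\tau|<1\}\subset\mathcal X$.

The $\theta$-psh function $\max(W-g_D-1,\,-g_D)$ equals $-g_D$ for $0<t<1/C_0$. It therefore extends by $-g_D$ to a $\theta$-psh function on all of $\mathcal X$. This function is bounded above, so it is at most $\varphi+O(1)$. Hence $W\le\Phi+O(1)$, as required.

**Step 3: conclusion.** Since $J=\sup-E+O(1)$, Step 2 gives $J(\psi_t)-J(\phi_t)=o(t)$.

Next put $\chi_t=dd^cg_{K,t}-\rho$. Integration by parts gives
$$N_t(u)=\int_Xg_{K,t}\,d\mu_0+E^{\chi_t}(u)+\bar SE(u).$$
The form $\chi_t$ is the restriction to a fibre of the smooth form $\theta_K-\rho$ on $\mathcal X$. With $w_t$ as in Lemma 5(c), we thus have $\pm\chi_t\le C\omega_{w_t}$, where $C$ is independent of $t$. After adding a constant of size $O(t)$ to $w_t$, we may assume $w_t\ge\phi_t$.

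Apply Lemma 3 with $(u,v,w,\chi)=(\phi_t,\psi_t,w_t,\chi_t/C)$. Here $a=o(t)$ by Step 2, and $b=O(t)$. Hence $N_t(\psi_t)-N_t(\phi_t)=o(t)$. Together with (7), this proves Theorem 2. ∎

## 5. Proof of Theorem 1

Suppose that $M-\sigma J$ is unbounded below for some $\sigma\in(0,\delta)$, and let $(u_t)$ be the path of Lemma 4. Fix $\varepsilon$ with $1/\varepsilon$ a positive integer, and put $m=\varepsilon^{-2}$. Below, $C$ denotes constants that depend only on $(X,\omega,\sigma)$. In particular they do not depend on $\varepsilon$ or $t$.

**The model.** The function $U(x,\tau)=u_t(x)$ is nonpositive, so it extends to an $\omega$-psh function on $X\times\{|\tau|<1\}$. Functions in $\mathcal E^1$ have zero Lelong numbers [GZ], and restriction to a fibre can only increase Lelong numbers. So $\mathcal I=\mathcal I(mU)$ is trivial where $\tau\ne0$.

Thus $\mathcal I$ contains a power of $\tau$ and extends trivially to $X\times\mathbb P^1$. Being $S^1$-invariant, it is a finite sum $\sum\mathfrak a_j\tau^j$ with ideals $\mathfrak a_j\subset\mathcal O_X$. It is therefore $\mathbb C^*$-invariant.

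Apply functorial principalization [Wł] to the product of $\mathcal I$ and the ideal of $X\times\{0\}$. This is a sequence of blow-ups with smooth invariant centres over $\tau=0$. It yields a model $\mathcal X$ such that $\mathcal X_0^{\rm red}$ has simple normal crossings and $\mathcal I\cdot\mathcal O_{\mathcal X}=\mathcal O(-F)$ with $F$ vertical. Set
$$D=c\,\mathcal X_0-\varepsilon^2F+\varepsilon K,$$
where the integer $c$ is large enough that $D\ge\mathcal X_0$. We show that $A+D$ violates the stability hypothesis when $\varepsilon$ is small.

**The obstacle.** Local generators of $\mathcal I$ satisfy $\log\sum|h_j|^2=-g_F+O(1)$. By (5) there is a constant $B_\varepsilon$ such that $U\le B_\varepsilon-\varepsilon^2g_F$ for $t\ge1$. Put
$$f_t=B_\varepsilon-\varepsilon^2g_{F,t}+\varepsilon g_{K,t},\qquad v_t=P(f_t).$$
By Lemma 5(a),
$$f_t-u_t\ge\varepsilon g_{K,t}\ge0,\qquad\text{and so}\qquad u_t\le v_t\le f_t.\tag{9}$$
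Since $g_{D,t}-f_t$ is constant on $X$, the function $v_t$ differs from $P(g_{D,t})$ by a constant. So Theorem 2 holds with $v_t$ in place of $\psi_t$.

**Two integrals.** We have
$$\int_1^\infty e^{-t}\int_Xe^{-g_{F,t}-mu_t}\,d\mu_0\,dt<\infty,\qquad 
\int_1^\infty e^{-\varepsilon t}\int_Xe^{g_{K,t}}\,d\mu_0\,dt<\infty .$$
The first is finite by the definition of $\mathcal I(mU)$, written in polar coordinates. By Lemma 5(b), the second is at most a constant times $\int_{\mathcal X}\prod_i|s_i|^{2\varepsilon b_i-2}\,dV$. This is finite because the crossings are normal.

Hence there is a sequence of times $t\to\infty$ along which
$$\int_Xe^{-g_{F,t}-mu_t}\,d\mu_0\le e^t,\qquad\int_Xe^{g_{K,t}}\,d\mu_0\le e^{\varepsilon t},\qquad B_\varepsilon\le\varepsilon^2t .$$
From now on $t$ belongs to this sequence. Write
$$f_t-u_t=B_\varepsilon+\varepsilon^2(-g_{F,t}-mu_t)+\varepsilon g_{K,t},$$
and apply (2) to $-g_{F,t}-mu_t$ and to $g_{K,t}$. Since $H(u_t)\le Ct$, we get
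$$\int_X(f_t-u_t)\,\mathrm{MA}(u_t)\le B_\varepsilon+\varepsilon^2\big(H(u_t)+t\big)+\varepsilon\big(H(u_t)+\varepsilon t\big)\le\varepsilon H(u_t)+C\varepsilon^2t.\tag{10}$$

**The main inequality.** We now have
$$\begin{aligned}
\varepsilon\int_Xg_{K,t}\,\mathrm{MA}(v_t)
&\le\int_X(f_t-u_t)\,\mathrm{MA}(v_t)&&\text{by (9)}\\
&=\int_X(v_t-u_t)\,\mathrm{MA}(v_t)&&\text{by (3)}\\
&\le E(v_t)-E(u_t)&&\text{by (1)}\\
&\le\int_X(f_t-u_t)\,\mathrm{MA}(u_t)&&\text{by (1) and (9)}\\
&\le\varepsilon H(u_t)+C\varepsilon^2t&&\text{by (10).}
\end{aligned}$$
This chain gives two estimates:
$$\int_Xg_{K,t}\,\mathrm{MA}(v_t)\le H(u_t)+C\varepsilon t,\qquad 0\le E(v_t)-E(u_t)\le C\varepsilon t .$$

By the second estimate and (6), $R(v_t)\le R(u_t)+C\sqrt\varepsilon\,t$. Adding the first estimate gives
$$\int_Xg_{K,t}\,\mathrm{MA}(v_t)+R(v_t)\le M(u_t)+C\sqrt\varepsilon\,t\le(\sigma+C\sqrt\varepsilon)\,t .$$
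Also $\sup v_t\ge\sup u_t=0$, so
$$J(v_t)\ge-E(v_t)-C\ge(1-C\varepsilon)\,t-C .$$

Divide by $t$ and let $t\to\infty$. Theorem 2 gives
$$M^{\rm NA}(A+D)\le V(\sigma+C\sqrt\varepsilon),\qquad J^{\rm NA}(A+D)\ge V(1-C\varepsilon).$$
The stability hypothesis then implies $\delta(1-C\varepsilon)\le\sigma+C\sqrt\varepsilon$. For small $\varepsilon$ this contradicts $\sigma<\delta$.

Hence $M-\sigma J$ is bounded below on $\mathcal H$. By the coercivity theorem recalled in §2, $\alpha$ contains a unique cscK metric. ∎

## 6. The constant is sharp

This section is not needed for Theorem 1. It shows that Theorem 2 also gives a converse, which for polarized manifolds is known from [BJ, DZ].

**Proposition 6.** *If $M-\sigma J$ is bounded below on $\mathcal H$, then $M^{\rm NA}(A+D)\ge\sigma J^{\rm NA}(A+D)$ for every vertical divisor $D\ge\mathcal X_0$ on every model.*

*Proof.* Each element of $\mathcal E^1$ is a $d_1$-limit of Kähler potentials along which $M$ converges [BDL]. So the lower bound holds on $\mathcal E^1$.

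For smooth $f$, Berman [Be] proved that $\omega_{P(f)}^n=\mathbf 1_{\{P(f)=f\}}\,\omega_f^n$, with $\omega_f\ge0$ on the contact set. For $f=g_{D,t}$, the form $\omega_f$ is the restriction of $\omega+\theta_D\le C\eta$. Hence $\omega_{\psi_t}^n\le C\eta^n$ on the fibre.

Since $d\tau/\tau$ has simple poles, on $\{t\ge1\}$ we have
$$\eta^n\wedge \frac{i\,d\tau\wedge d\bar\tau}{|\tau|^2}\le \frac{C\,dV}{\prod_i|s_i|^2}.$$
By Lemma 5(b), it follows that $\mathrm{MA}(\psi_t)\le Ce^{g_{K,t}}\mu_0$, with $C$ independent of $t$. Therefore
$$\sigma J(\psi_t)-O(1)\le M(\psi_t)\le\int_Xg_{K,t}\,\mathrm{MA}(\psi_t)+R(\psi_t)+O(1).$$
Divide by $t$ and apply Theorem 2. ∎

## References

- [BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982).
- [Be] R. Berman, *From Monge–Ampère equations to envelopes and geodesic rays in the zero temperature limit*, Math. Z. 291 (2019).
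- [BB] R. Berman, B. Berndtsson, *Convexity of the K-energy on the space of Kähler metrics and uniqueness of extremal metrics*, J. Amer. Math. Soc. 30 (2017).
- [BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. Reine Angew. Math. 751 (2019).
- [BBGZ] R. Berman, S. Boucksom, V. Guedj, A. Zeriahi, *A variational approach to complex Monge–Ampère equations*, Publ. Math. IHÉS 117 (2013).
- [BBJ] R. Berman, S. Boucksom, M. Jonsson, *A variational approach to the Yau–Tian–Donaldson conjecture*, J. Amer. Math. Soc. 34 (2021).
- [BDL] R. Berman, T. Darvas, C. H. Lu, *Convexity of the extended K-energy and the large time behavior of the weak Calabi flow*, Geom. Topol. 21 (2017).
- [BEGZ] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Monge–Ampère equations in big cohomology classes*, Acta Math. 205 (2010).
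- [BHJ] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability and asymptotics of energy functionals in Kähler geometry*, J. Eur. Math. Soc. 21 (2019).
- [BJ] S. Boucksom, M. Jonsson, *On the Yau–Tian–Donaldson conjecture for weighted cscK metrics*, arXiv:2509.15016.
- [CC] X. Chen, J. Cheng, *On the constant scalar curvature Kähler metrics (II): Existence results*, J. Amer. Math. Soc. 34 (2021).
- [Da] T. Darvas, *Geometric pluripotential theory on Kähler manifolds*, Contemp. Math. 735 (2019).
- [DH] T. Darvas, W. He, *Geodesic rays and Kähler–Ricci trajectories on Fano manifolds*, Trans. Amer. Math. Soc. 369 (2017).
- [DZ] T. Darvas, K. Zhang, *A YTD correspondence for constant scalar curvature metrics*, arXiv:2509.15173.
- [De1] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).
- [De2] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.
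- [GZ] V. Guedj, A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, EMS, 2017.
- [LS] C. LeBrun, S. Simanca, *Extremal Kähler metrics and complex deformation theory*, Geom. Funct. Anal. 4 (1994).
- [Li1] C. Li, *Geodesic rays and stability in the cscK problem*, Ann. Sci. Éc. Norm. Supér. 55 (2022).
- [Li2] C. Li, *K-stability and Fujita approximation*, Springer Proc. Math. Stat. 409 (2023).
- [MP] P. Mesquita-Piccione, *A non-Archimedean theory of complex spaces and the cscK problem*, arXiv preprint, 2024.
- [MW] P. Mesquita-Piccione, D. Witt Nyström, *A transcendental non-Archimedean Calabi–Yau theorem with applications to the cscK problem*, arXiv:2509.09442.
- [Pa] T. S. Papazachariou, *An algebraic comparison of $\widehat{\mathrm K}$-stability and $\mathrm K^\beta$-stability*, arXiv:2609.15333.
- [To] V. Tosatti, *Transcendental Morse inequality on Kähler manifolds*, arXiv:2608.30153.
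- [Tr] A. Trusiani, *On the transcendental Yau–Tian–Donaldson conjecture*, arXiv:2609.31089.
- [Vu] D.-V. Vu, *Derivative of volumes of big cohomology classes*, arXiv preprint, 2023.
- [WN] D. Witt Nyström, *Deformations of Kähler manifolds to normal bundles and restricted volumes of big classes*, J. Differential Geom. (2024).
- [Wł] J. Włodarczyk, *Resolution of singularities of analytic spaces*, Proceedings of the Gökova Geometry–Topology Conference 2008.
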